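\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\prt}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\Large\bf Level Repulsion and the Universal PDE\\ for Unitary Ensembles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gap probabilities of unitary ensembles (UE) of random matrices satisfy a partial differential equation (PDE), due to Rumanov, which contains neither the potential nor the matrix size. A short self-contained proof of this universal PDE is given. Because the joint density vanishes when two eigenvalues coincide, the PDE reduces to an identity for the one-point density of an ensemble with {\it fixed} support. That identity is the Wronskian of two quadratic forms in a pair of consecutive orthogonal polynomials. The proof needs no resolvent kernels, no Tracy-Widom equations and no elimination from a system of PDE. The universal Toda-AKNS system and the expressions of the Tracy-Widom variables through $\tau$-functions are recovered afterwards.
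\end{abstract}

\newpage

\section*{\normalsize\bf I. INTRODUCTION}

Differential equations for spectral gap probabilities of unitary ensembles (UE) usually depend on the potential, whether they are derived by the Fredholm determinant method of Tracy and Widom~\cite{TW} (TW below) or by the $\tau$-function method of Adler, Shiota and van Moerbeke~\cite{ASvM, ASvM2}. Rumanov~\cite{R1} found that this dependence disappears if one takes as independent variables a single endpoint $\xi$ of the spectrum and the first Toda time $t$. The logarithm of the restricted matrix integral then solves the same fourth order partial differential equation (PDE) for every UE. This universal PDE is the main theorem of Ref.~\cite{R1} (Theorem 7 in the arXiv version).

\par The original proof has several stages. Recurrence relations are derived for the functions in the resolvent kernel. With these and the TW equations, three auxiliary inner products are expressed through Toda $\tau$-functions. This gives a system of PDE for three unknown functions, two of which are then eliminated. The only other derivation known to us, in Ref.~\cite{R2}, organizes the elimination differently but rests on the same TW equations and the same expressions. A closely related technique is to differentiate orthogonal polynomials or their recurrence coefficients with respect to the endpoint, see Refs.~\cite{BEH, CP, BCZ}. In particular, Ref.~\cite{CP} already has the first of equations (\ref{eq:S2}) below in another notation.

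\par Here we remove the endpoint from the problem before any polynomials appear. Level repulsion lets us trade the two $\xi$-derivatives in the PDE for the one-point density and its derivative in the spectral variable. The cubic term of the PDE cancels in this exchange. What is left is an identity for the density, valid at every point and not only at the endpoint, and one Wronskian proves it.

\par The separate ingredients are known. The formula for the density and the Toda flow of orthogonal polynomials are classical, see Refs.~\cite{Me, Sz} and \cite{Mo, Is}. Our use of repulsion is an elementary analog of the vanishing of the square of a vertex operator, and our formula for the $t$-derivative of the density is a counterpart of the representation of a kernel as an antiderivative of a product of wave functions; both are found in Ref.~\cite{ASvM2}, sections 3 and 6. What appears to be new is the identity for the density and the reduction of the universal PDE to it.

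\par The paper is arranged as follows. Section II fixes the setting and states the results. The proof occupies section III, where the endpoint is removed, and section IV, where the identity for the density is derived. The only fact quoted there without proof is the Christoffel-Darboux formula. Section V, which the proof does not use, recovers the intermediate results of Ref.~\cite{R1}. Conclusions are in section VI.

\section*{\normalsize\bf II. BRIEF SUMMARY OF MAIN RESULTS}

Let $J\subset\R$ be a finite union of disjoint intervals with distinct endpoints. One finite endpoint $\xi$ varies and the others stay fixed. Put $\epsilon=1$ if $\xi$ is a right endpoint and $\epsilon=-1$ if it is a left one. For the weight $\omega(x)=e^{-V(x)+tx}$ and $n\ge1$ let
\begin{equation}
\tau_n^J=\frac{1}{n!}\int_{J^n}\Delta_n^2\prod_{i=1}^n\omega(x_i)\,dx_i,\qquad T=\ln\tau_n^J, \label{eq:tau}
\end{equation}
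where $\Delta_n=\prod_{1\le i<j\le n}(x_j-x_i)$, and let $\tau_0^J=1$. The probability that all $n$ eigenvalues lie in $J$ is $\Prob=\tau_n^J/\tau_n$, where $\tau_n=\tau_n^{\R}$.

\par We make only the assumptions that give the PDE a meaning. The function $e^{-V}\ge0$ is not almost everywhere zero on $J$ and is $C^1$ near $\xi$. The time $t$ ranges over an interval on which all moments of $\omega$ are finite, with one-sided derivatives at its ends. Higher Toda times, if present, are included in $V$. The moments over $J$ are then smooth in $t$, and they and their $t$-derivatives are $C^2$ in $\xi$. The integrals $\tau_k^J>0$ and the coefficients of the polynomials below are rational functions of these moments, which justifies all differentiations.

\par Subscripts $\xi$ and $t$ denote partial derivatives. A prime {\it always} denotes the derivative in the spectral variable $x$ at fixed $J$ and $t$, and
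$$
\{f,g\}=f'g-fg',\qquad\text{so that}\qquad \{hf,hg\}=h^2\{f,g\}.
$$
The one-point density of the ensemble restricted to $J$ is
\begin{equation}
\rho(x)=\frac{\omega(x)}{(n-1)!\,\tau_n^J}\int_{J^{n-1}}\Delta_{n-1}^2\prod_{i=1}^{n-1}(x-x_i)^2\omega(x_i)\,dx_i. \label{eq:rho}
\end{equation}
We use this formula also for $x\notin J$; for $n=1$ the integral is $1$. We show that, wherever $\omega$ is differentiable,
\begin{equation}
\{\rho_{tt},\rho_t\}^2=\rho^2\left(4T_{tt}\,\rho_t^2+\rho_{tt}^2\right), \label{eq:D}
\end{equation}
and that at $x=\xi$ this identity is the {\it universal PDE} of Ref.~\cite{R1}:
\begin{equation}
\left(T_{\xi t}T_{\xi\xi tt}-T_{\xi tt}T_{\xi\xi t}+2(T_{\xi t})^3\right)^2=(T_\xi)^2\left(4T_{tt}(T_{\xi t})^2+(T_{\xi tt})^2\right). \label{eq:T}
\end{equation}

\section*{\normalsize\bf III. LEVEL REPULSION AND ENDPOINT DERIVATIVES}

\begin{lemma}\label{L1}
Let $r=\epsilon\rho$. With the right-hand sides evaluated at $x=\xi$,
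\begin{equation}
T_\xi=r,\qquad T_{\xi t}=r_t,\qquad T_{\xi tt}=r_{tt}, \label{eq:first}
\end{equation}
\begin{equation}
T_{\xi t}T_{\xi\xi tt}-T_{\xi tt}T_{\xi\xi t}+2(T_{\xi t})^3=\{r_{tt},r_t\}. \label{eq:second}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating (\ref{eq:tau}) in $\xi$ places one of the $n$ variables at $\xi$. By symmetry the result is $\tau_n^Jr$ at $x=\xi$, which gives (\ref{eq:first}). By (\ref{eq:rho}), this result depends on $\xi$ through the argument $x$ and through the limits of integration. The limits contribute nothing to the next derivative, since the factor $(x-x_i)^2$ vanishes at $x_i=x=\xi$. Thus, at $x=\xi$,
\begin{equation}
\prt_\xi\tau_n^J=\tau_n^J\,r,\qquad \prt_\xi^2\tau_n^J=\tau_n^J\,r'. \label{eq:rep}
\end{equation}
Hence $T_{\xi\xi}=r'-r^2$, and differentiation in $t$ gives
$$
T_{\xi\xi t}=r_t'-2rr_t,\qquad T_{\xi\xi tt}+2(T_{\xi t})^2=r_{tt}'-2rr_{tt}.
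$$
The left-hand side of (\ref{eq:second}) is therefore $r_t(r_{tt}'-2rr_{tt})-r_{tt}(r_t'-2rr_t)=\{r_{tt},r_t\}$.
\end{proof}

\section*{\normalsize\bf IV. UNIVERSAL PDE FROM THE ONE-POINT DENSITY}

Now keep $J$ fixed and write $\av{f}=\int_Jf\omega\,dx$. Let $\pi_k$ be the monic orthogonal polynomials on $J$, with $\av{\pi_j\pi_k}=h_k\delta_{jk}$, and put
$$
Q=\pi_n,\qquad P=\frac{\pi_{n-1}}{h_{n-1}},\qquad U=h_n,\qquad W=\frac1{h_{n-1}}.
$$
Then $P$ has leading coefficient $W$, and
\begin{equation}
\av{x^jQ}=0,\quad \av{x^jP}=\delta_{j,n-1}\quad(0\le j<n),\qquad \av{x^nQ}=U. \label{eq:orth}
\end{equation}

\par Recall how the density is computed~\cite{Me}. One writes $\Delta_n=\det(\pi_{k-1}(x_i))$ and expands $\Delta_n^2$ over pairs of permutations. After integration in all variables, or in all but one, only pairs of equal permutations survive. So $\tau_n^J=h_0\cdots h_{n-1}$ and
\begin{equation}
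\rho=\omega\sum_{k=0}^{n-1}\frac{\pi_k^2}{h_k}=\omega\,\{Q,P\}. \label{eq:CD}
\end{equation}
The last equality is the Christoffel-Darboux formula on the diagonal (Ref.~\cite{Sz}, section 3.2).

\begin{lemma}\label{L2}
The derivatives in $t$ are
\begin{equation}
Q_t=-UP,\qquad P_t=WQ-xP, \label{eq:flow}
\end{equation}
\begin{equation}
\rho_t=\omega\,QP,\qquad \rho_{tt}=\omega\,(WQ^2-UP^2),\qquad T_{tt}=UW. \label{eq:rt}
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the first two relations (\ref{eq:orth}) using $\prt_t\av{f}=\av{f_t+xf}$. For $j<n$ this gives $\av{x^jQ_t}=-U\delta_{j,n-1}$ and $\av{x^j(P_t+xP)}=0$. Thus the polynomials $Q_t+UP$ and $P_t+xP-WQ$ are orthogonal to $1,\dots,x^{n-1}$. Both have degree less than $n$, so both vanish, which is (\ref{eq:flow}). Now (\ref{eq:CD}) and $\omega_t=x\omega$ give
\begin{align*}
\rho_t&=\omega\left(x\{Q,P\}-\{Q,xP\}\right)=\omega\,QP,\\
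\rho_{tt}&=\omega\left(xQP-UP^2+Q(WQ-xP)\right)=\omega\,(WQ^2-UP^2).
\end{align*}
Finally, $T_t=\int_Jx\rho\,dx$ by (\ref{eq:tau}) and (\ref{eq:rho}), so $T_{tt}=\av{xPQ}=WU$ by (\ref{eq:orth}).
\end{proof}

\begin{theorem}\label{main}
For every $n\ge1$ and all $V$, $J$ and $\xi$ as in section II, the density satisfies (\ref{eq:D}), and $T=\ln\tau_n^J=\ln\Prob+\ln\tau_n$ satisfies Rumanov's universal PDE
$$
\left(T_{\xi t}T_{\xi\xi tt}-T_{\xi tt}T_{\xi\xi t}+2(T_{\xi t})^3\right)^2=(T_\xi)^2\left(4T_{tt}(T_{\xi t})^2+(T_{\xi tt})^2\right). \eqno(\ref{eq:T})
$$
\end{theorem}

\begin{proof}
Use (\ref{eq:rt}) and take the common factors $\omega Q$ and $\omega P$ out of the Wronskians:
\begin{equation}
\begin{split}
\{\rho_{tt},\rho_t\}&=W\{\omega Q^2,\omega QP\}-U\{\omega P^2,\omega PQ\}\\
&=\omega^2(WQ^2+UP^2)\{Q,P\}=\rho\,\omega\,(WQ^2+UP^2).
\end{split} \label{eq:W}
\end{equation}
By (\ref{eq:rt}) again,
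$$
\omega^2(WQ^2+UP^2)^2=4UW(\omega QP)^2+\omega^2(WQ^2-UP^2)^2=4T_{tt}\,\rho_t^2+\rho_{tt}^2.
$$
So the square of (\ref{eq:W}) is (\ref{eq:D}). Both sides of (\ref{eq:D}) are homogeneous of degree four in $\rho$, so it holds with $r=\epsilon\rho$ in place of $\rho$. At $x=\xi$ this is (\ref{eq:T}), by Lemma~\ref{L1}.
\end{proof}

\noindent We never divided by $\omega$, $Q$, $P$ or a derivative of $T$, so their zeros need no separate discussion.

\medskip
\noindent{\it Remark.} The form of the PDE has a simple meaning. For $z=\sqrt{\omega}\,(\sqrt U P+i\sqrt W Q)$ one has
$$
z^2=-\rho_{tt}+2i\sqrt{T_{tt}}\,\rho_t,\qquad \text{Im}(\bar zz')=\sqrt{T_{tt}}\,\rho .
$$
Equation (\ref{eq:W}) says that, as $x$ varies, the argument of $z^2$ turns twice as fast as that of $z$.

\section*{\normalsize\bf V. TODA-AKNS SYSTEM AND TW VARIABLES}

The proof of the universal PDE is complete. The results which precede it in Ref.~\cite{R1} are of independent interest, and they follow quickly from the formulas above. Note that $U=\tau_{n+1}^J/\tau_n^J$ and $W=\tau_{n-1}^J/\tau_n^J$, so the last of relations (\ref{eq:rt}) is the Toda equation.

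\begin{prop}[Ref.~\cite{R1}]
The ratios $U$ and $W$ satisfy the universal system
\begin{equation}
U_{\xi t}=\xi U_\xi-2T_{\xi t}U,\qquad W_{\xi t}=-\xi W_\xi-2T_{\xi t}W, \label{eq:S1}
\end{equation}
\begin{equation}
(T_{\xi t})^2=-U_\xi W_\xi,\qquad \prt_t(T_\xi)^2=U_\xi W_{\xi\xi}-W_\xi U_{\xi\xi}. \label{eq:S2}
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq:CD}), the densities for sizes $n+1$ and $n-1$ are $\rho+\omega Q^2/U$ and $\rho-\omega P^2/W$ (the density for size $0$ is zero). Apply (\ref{eq:rep}) to $\tau_{n+1}^J=U\tau_n^J$ and $\tau_{n-1}^J=W\tau_n^J$. At $x=\xi$ one gets
\begin{align*}
U_\xi&=\epsilon\omega Q^2, & U_{\xi\xi}+2T_\xi U_\xi&=\epsilon(\omega Q^2)',\\
W_\xi&=-\epsilon\omega P^2, & W_{\xi\xi}+2T_\xi W_\xi&=-\epsilon(\omega P^2)'.
\end{align*}
Since $T_{\xi t}=\epsilon\omega QP$, the $t$-derivatives of the two equations on the left are (\ref{eq:S1}), by (\ref{eq:flow}). Their product is the first equation (\ref{eq:S2}). Finally,
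$$
U_\xi W_{\xi\xi}-W_\xi U_{\xi\xi}=\{\omega Q^2,\omega P^2\}=2\omega^2QP\{Q,P\}=2\rho\rho_t=\prt_t(T_\xi)^2,
$$
which is the second.
\end{proof}

\par To define the TW variables, mark by a superscript $0$ the quantities for $J=\R$, and put
$$
b=\sqrt{U^0W^0},\qquad \varphi=\sqrt{b\omega/U^0}\;Q^0,\qquad \psi=\sqrt{b\omega/W^0}\;P^0 .
$$
Let $K$ be the orthogonal projection of $L^2(\R)$ onto the span of $\sqrt\omega\,x^j$, $0\le j<n$. Let $A=I-K\chi_{J^c}$, where $\chi$ denotes multiplication by an indicator function. This operator is invertible, since $\det A=\Prob>0$. The variables of Ref.~\cite{TW} are
$$
u=\int_{J^c}\varphi\,A^{-1}\varphi\,dx,\qquad v=\int_{J^c}\psi\,A^{-1}\varphi\,dx,\qquad w=\int_{J^c}\psi\,A^{-1}\psi\,dx .
$$

\begin{prop}[Ref.~\cite{R1}]
The TW variables are given by
\begin{equation}
u=b\left(1-\frac{U}{U^0}\right),\qquad w=b\left(\frac{W}{W^0}-1\right),\qquad v=-\prt_t\ln\frac{\tau_n^J}{\tau_n}. \label{eq:uvw}
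\end{equation}
\end{prop}

\begin{proof}
Write $A=(I-K)+K\chi_J$ and use (\ref{eq:orth}) for both $J$ and $\R$. The first summand sends $\sqrt\omega\,Q$ to $\sqrt\omega\,Q^0$ and annihilates $\sqrt\omega\,P$. The second annihilates $\sqrt\omega\,Q$ and sends $\sqrt\omega\,P$ to $\sqrt\omega\,P^0$. So $A^{-1}$ replaces $Q^0$ by $Q$ in $\varphi$ and $P^0$ by $P$ in $\psi$; this is essentially the observation of Borodin and Soshnikov~\cite{BS}. Writing $\int_{J^c}=\int_\R-\int_J$ and using (\ref{eq:orth}) again, we find
$$
\int_{J^c}QQ^0\omega\,dx=U^0-U,\qquad \int_{J^c}PP^0\omega\,dx=W-W^0,
$$
which gives $u$ and $w$. In the same way $v=\int_\R(Q-Q^0)P^0\omega\,dx=c-c^0$, where $c$ is the coefficient of $x^{n-1}$ in $Q$. It remains to note that $T_t=\av{x\{Q,P\}}=\av{(xQ'-nQ)P}=-c$.
\end{proof}

\section*{\normalsize\bf VI. CONCLUSIONS}

The universal PDE (\ref{eq:T}) is the value at an endpoint of the identity (\ref{eq:D}) for the one-point density. Its cubic term compensates for the term $-r^2$ in $T_{\xi\xi}=r'-r^2$. The potential is absent because the $x$-derivative enters only through Wronskians, from which the weight factors out. Everything else comes from the fact that $\rho_t$ and $\rho_{tt}$ are quadratic forms in the two polynomials whose Wronskian gives $\rho$. The argument does not address the problem, raised in Ref.~\cite{R1}, of eliminating the $t$-derivatives from (\ref{eq:T}) for non-classical potentials.

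\begin{thebibliography}{99}

\bibitem{ASvM} M.~Adler, T.~Shiota, P.~van Moerbeke. Random matrices, vertex operators and the Virasoro algebra. {\it Phys. Lett. A}, 208:67--78, 1995.

\bibitem{ASvM2} M.~Adler, T.~Shiota, P.~van Moerbeke. Random matrices, Virasoro algebras, and noncommutative KP. {\it Duke Math. J.}, 94:379--431, 1998; arXiv:solv-int/9812006.

\bibitem{BCZ} E.~Basor, Y.~Chen, L.~Zhang. PDEs satisfied by extreme eigenvalues distributions of GUE and LUE. arXiv:1102.0402, 2011.

\bibitem{BEH} M.~Bertola, B.~Eynard, J.~Harnad. Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions. {\it Commun. Math. Phys.}, 263:401--437, 2006; arXiv:nlin/0410043.

\bibitem{BS} A.~Borodin, A.~Soshnikov. Janossy densities. I. Determinantal ensembles. {\it J. Stat. Phys.}, 113:595--610, 2003.

\bibitem{CP} Y.~Chen, G.~Pruessner. Orthogonal polynomials with discontinuous weights. {\it J. Phys. A}, 38:L191--L198, 2005; arXiv:math-ph/0501057.

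\bibitem{Is} M.~E.~H.~Ismail. {\it Classical and Quantum Orthogonal Polynomials in One Variable}. Cambridge University Press, 2005.

\bibitem{Me} M.~L.~Mehta. {\it Random Matrices}, 3rd edition. Elsevier, 2004.

\bibitem{Mo} J.~Moser. Finitely many mass points on the line under the influence of an exponential potential -- an integrable system. {\it Lecture Notes in Physics}, 38:467--497, 1975.

\bibitem{R1} I.~Rumanov. Universal structure and universal PDE for unitary ensembles. {\it J. Math. Phys.}, 51:083512, 2010; arXiv:0910.4417.

\bibitem{R2} I.~Rumanov. All the lowest order PDE for spectral gaps of Gaussian matrices. arXiv:1008.3560, 2010.

\bibitem{Sz} G.~Szeg\H{o}. {\it Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\bibitem{TW} C.~A.~Tracy, H.~Widom. Fredholm determinants, differential equations and matrix models. {\it Commun. Math. Phys.}, 163:33--72, 1994.

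\end{thebibliography}

\end{document}
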